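\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
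\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Optimal Initial Data for Caloric Functions]
{Optimal Initial Data and Sharp Rates for Caloric Functions on Affine Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine building, random walk, caloric function, mass function, Herz's principle}
\subjclass[2020]{35K08, 35B40, 51E24, 60B15, 43A90}

\begin{document}

\begin{abstract}
Papageorgiou and Trojan proved that a caloric function on an affine building is asymptotic in $\ell^p$ to the
product of a mass function and the heat kernel, provided that the random walk has finite range and the initial
datum is either summable with an exponential weight, or summable and radial. We remove these restrictions.
For every irreducible aperiodic isotropic random walk, with no moment condition, and every $p \in [1,\infty]$,
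the formula holds on an explicit space which contains $\ell^1$ and all $\ell^t$ with $t<\min\{p,2\}$.
This range of $t$ is sharp. For $p<\infty$, a non-negative datum belongs to the space if and only if the norm of its
caloric function has the same order as the norm of the heat kernel. We also find the exact asymptotics of both norms and the
sharp rates of convergence. No group action is used.
\end{abstract}

\maketitle

\section*{Introduction}
A solution of the heat equation on $\RR^d$ eventually forgets everything about its initial datum except the integral.
If $k_t$ is the Gauss kernel, $f \in L^1(\RR^d)$ and $M=\int f$, then for every $p \in [1,\infty]$,
\[
	\|f * k_t - M k_t\|_{L^p} = o\big(\|k_t\|_{L^p}\big) \qquad \text{as } t \to \infty,
\]
and the relative error is $\calO(t^{-1/2})$ as soon as $f$ has a first moment \cite{DZ}.

In negative curvature much more is remembered. V\'azquez \cite{Vaz} found that on hyperbolic spaces the $L^1$ statement
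survives for radial data but fails in general. Symmetric spaces of higher rank were treated by Anker, Papageorgiou and Zhang
\cite{APZ}, and the correct constants for radial data and $p>1$ were found by Naik, Ray and Sarkar \cite{NRS}.
Papageorgiou \cite{P1} replaced the constant by a \emph{mass function}, which allowed her to treat non-radial data
integrable with an exponential weight. This theory was carried over to affine buildings by Papageorgiou and Trojan \cite{PT},
and to the continuous-time heat equation on homogeneous trees in \cite{P2}, again for exponentially weighted or radial data.
For $p=1$ on real hyperbolic spaces, Ca\~nizo, G\'arriz and Mar\'in \cite{CGM} obtained convergence for non-negative integrable
data, and the rate $t^{-1/2}$ under entropy and exponential moment conditions.

Our purpose is to find the natural scope of the theorem of \cite{PT}, in terms of both the initial datum and the random walk.

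Let $\scrX$ be a thick, locally finite, regular and irreducible affine building, possibly exotic. Let $\Phi$ be its
root system in an $r$-dimensional Euclidean space $\fa$, and $\Phi^{++}$ the set of indivisible positive roots.
We write $V_g$ for the set of good vertices and $\sigma(x,y)$ for the vectorial distance. We fix $o \in V_g$ and put
$|x|=|\sigma(o,x)|$. Throughout the paper, $k$ is the transition function of a random walk on $V_g$ which is
\emph{isotropic} (that is, $k(x,y)$ depends only on $\sigma(x,y)$), \emph{irreducible} and \emph{aperiodic}.
Nothing is assumed about its range or its moments. We denote by $k_n$ the $n$-step transition function, and also the function
$k_n(o,\cdot)$. The caloric function with initial datum $f$ is
\[
	f \times k_n(x) = \sum_{y \in V_g} f(y) k_n(y,x).
\]
Let $\hat k$ be the spherical transform of $k$, and let $\eta \in \fa$ be the vector governing the volume growth; see
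Section \ref{sec:1}. We set
\[
	s_p = \max\Big\{\frac2p-1,\,0\Big\}\,\eta, \qquad \varrho = \hat k(0), \qquad D = \frac r2 + |\Phi^{++}|.
\]
For walks of finite range, the order of magnitude in our first theorem was found in \cite{PT}.

\begin{maintheorem}\label{thm:A}
For each $p \in [1,\infty]$ there is $C_p>0$ such that, as $n \to \infty$,
\[
	\|k_n\|_{\ell^p} \sim C_p\, \hat k(s_p)^n
	\begin{cases}
		n^{-r/(2p')} & \text{if } p \in [1,2),\\
		n^{-D/2} & \text{if } p = 2,\\
		n^{-D} & \text{if } p \in (2,\infty].
	\end{cases}
\]
\end{maintheorem}

Let $\Omega$ be the maximal boundary, $\nu_y$ the harmonic measure seen from $y$, and $\nu=\nu_o$. The set $\Omega(o,x)$
consists of the sectors based at $o$ which contain $x$. The Poisson kernel and the ground state spherical function are
\begin{equation}\label{eq:phi0}
	K(y,\omega) = \frac{\ud\nu_y}{\ud\nu}(\omega), \qquad
	\vphi_0(x,y) = \int_\Omega K(x,\omega)^{\frac12} K(y,\omega)^{\frac12}\,\nu(\ud\omega),
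\end{equation}
and $\vphi_0(x)=\vphi_0(o,x)$. For $p \in [1,2]$ let
\[
	\calB_p f(\omega) = \sum_{y \in V_g} f(y) K(y,\omega)^{\frac1p}.
\]
This is the Helgason transform of $f$ at $-s_p$. The mass functions of \cite{PT} are
\[
	M_p(f)(x) = \frac{1}{\nu(\Omega(o,x))}\int_{\Omega(o,x)} \calB_p f \,\ud\nu \quad (p<2),
	\qquad
	M_p(f)(x) = \frac{f \times \vphi_0(x)}{\vphi_0(x)} \quad (p \ge 2),
\]
and the quantity to be studied is the relative error
\[
	\calE_n^p(f) = \frac{\|f \times k_n - M_p(f)\,k_n\|_{\ell^p}}{\|k_n\|_{\ell^p}}.
\]
The main theorem of \cite{PT} says that $\calE_n^p(f) \to 0$ if $k$ has finite range, and either $f$ is radial and summable, or
\[
	\sum_{y \in V_g} |f(y)| \exp\Big(\frac{2\sprod{\eta}{\sigma(o,y)}}{\min\{p,2\}}\Big) < \infty.
\]
A larger radial class is obtained there for Bruhat--Tits buildings. All these conditions make $M_p(f)$ bounded.
We show that it suffices to control it in the mean. Define
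\[
	\calN_p(f) = \|\calB_p f\|_{L^p(\Omega,\nu)} \quad (p \le 2),
	\qquad
	\calN_p(f) = \frac{\|f \times \vphi_0\|_{\ell^p}}{\|\vphi_0\|_{\ell^p}} \quad (p>2).
\]
For $p<\infty$, let $\calD_p$ be the space of all complex functions $f$ on $V_g$ with $\calN_p(|f|)<\infty$. Let $\calD_\infty$
be the space of all $f$ for which $|f| \times \vphi_0$ is finite and vanishes at infinity. These spaces do not depend on the walk.
Our main result is the following.

\begin{maintheorem}\label{thm:B}
Let $p \in [1,\infty]$.
\begin{enumerate}
\item If $f \in \calD_p$, then $\lim_{n\to\infty} \calE_n^p(f) = 0$, and
\begin{equation}\label{eq:limit}
	\lim_{n \to \infty} \frac{\|f \times k_n\|_{\ell^p}}{\|k_n\|_{\ell^p}} = \calN_p(f).
\end{equation}
\item Formula \eqref{eq:limit} holds in $[0,\infty]$ for every $f \ge 0$. In particular, if $p<\infty$ and $f \ge 0$, then
either $f \in \calD_p$ or $\|f \times k_n\|_{\ell^p}/\|k_n\|_{\ell^p} \to \infty$.
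\item For $t \in [1,\infty]$, we have $\ell^t(V_g) \subset \calD_p$ if and only if $t=1$ or $t<\min\{p,2\}$. For every other $t$
there is a non-negative $f \in \ell^t(V_g)$ with $M_p(f) \equiv \infty$.
\end{enumerate}
\end{maintheorem}

Thus the asymptotic formula holds for all summable data, as it does on $\RR^d$. For $p>1$ it also holds on Lebesgue spaces larger than
$\ell^1$, which has no Euclidean counterpart. Applying \eqref{eq:limit} to $f-M\delta_o$, we see that for $f \in \calD_p$
the mass function can be replaced by a constant $M$ exactly when $\calB_p f=M$ almost everywhere (for $p \le 2$), or
$f \times \vphi_0=M\vphi_0$ (for $p>2$).

Part (ii) is the sense in which $\calD_p$ is optimal. One might hope that, for $f \ge 0$, the condition $\calE_n^p(f) \to 0$ alone forces
$f \in \calD_p$. This is false for $1<p<\infty$, because two functions much larger than $k_n$ may cancel; see Proposition
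\ref{prop:example}. The case $p=\infty$ is discussed in Remark \ref{rem:infty}, and continuous time in Remark \ref{rem:cont}.
Aperiodicity cannot be dropped: for the simple random walk on a homogeneous tree and a neighbor $y$ of $o$, the functions $k_n(y,\cdot)$ and
$k_n$ have disjoint supports.

Our last theorem gives the rate of convergence.

\begin{maintheorem}\label{thm:C}
Let $\gamma=1$ if $p \in [1,2]$, and $\gamma=2$ if $p \in (2,\infty]$. There is $C>0$ such that for all $n \ge 1$ and
$f \in \ell^1(V_g)$,
\[
	\calE_n^p(f) \le C \sum_{y \in V_g} |f(y)| \min\Big\{1, \frac{|y|}{\sqrt n}\Big\}^{\gamma}.
\]
If $p>1$, or if $\sum_x k(o,x)|x|^2<\infty$, then $\liminf_{n \to \infty} n^{\gamma/2}\calE_n^p(\delta_y)>0$ for every $y \ne o$.
\end{maintheorem}

So the sharp rate is $n^{-1/2}$ for $p \le 2$ and $n^{-1}$ for $p>2$, and it requires only a first, respectively second, moment of $f$.
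The rates in \cite{PT} concern finitely supported $f$. They are $n^{-1/2+\eps}$ for $p<2$, $n^{-|\Phi^{++}|/(2|\Phi^{++}|+2)}$ for
$p=2$, and $r_n/n$ with $r_n/\log n \to \infty$ for $p>2$.

The proofs have two main ingredients. The first is a form of Herz's \emph{principe de majoration} \cite{Herz,Cow} for non-radial data which needs no
group (Theorem \ref{thm:herz}). For exotic buildings its radial case was left open in \cite{PT}; Pawlak \cite{Paw} has since
given group-free proofs of the $\ell^2$ inequality for radial convolutors. The second ingredient replaces the
pointwise asymptotics of \cite{Tr}, on which \cite{PT} relies and which require finite range. We compare $k_n$ in norm with a random walk on the
coweight lattice by inverting the Abel transform, as was done for the heat semigroup on trees in \cite{CMS}. The lattice walk is
estimated by the classical extraction of a Bernoulli component (see \cite{Min}), which needs no moments.

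Section \ref{sec:1} contains the preliminaries. Theorem \ref{thm:A} is proved in Section \ref{sec:2}. In Section \ref{sec:3} we
estimate differences of heat kernels, and in Section \ref{sec:4} we prove Theorems \ref{thm:C} and \ref{thm:B}.
Appendix \ref{sec:app}, which depends only on Section \ref{sec:1}, treats Herz's principle and the inclusions $\ell^t \subset \calD_p$.

\subsection*{Notation}
We write $A \lesssim B$ for $A \le CB$, $A \approx B$ for $A \lesssim B \lesssim A$, and $A \sim B$ for $A/B \to 1$. The positive constants
$C$ and $c$ may depend on $\scrX$, $k$ and $p$. The conjugate exponent of $p$ is $p'$. The symbol $\|\cdot\|_{\ell^p}$ always refers to the counting measure
on $V_g$. The symbols $\|\cdot\|_p$ and $\|\cdot\|_{p,S}$ refer to the counting measure on the coweight lattice and on its subset $S$.

\section{Affine buildings}\label{sec:1}
We use the conventions of \cite[Section 1]{PT}. The facts quoted without proof in the next two subsections are taken from
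\cite{Park1}, except for \eqref{eq:lip}, which is \cite[Lemma 3.1]{RT}. See also \cite[Section 1 and Proposition 4.1]{PT}.

\subsection{Vertices and the boundary}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\lambda_1,\dots,\lambda_r$ the dual basis. The latter generates the coweight lattice $P$
and the semigroup $P^+$ of dominant coweights. Let $W$ be the finite Weyl group and
$\rho=\sum_i \lambda_i=\frac12\sum_{\alpha \in \Phi^{++}}\alpha^\vee$. We measure the distance of $\lambda \in P^+$ from the walls by
\[
	d(\lambda) = 1+\min_{1 \le i \le r} \sprod{\alpha_i}{\lambda}.
\]
The vector $\eta$ is a positive combination of the roots in $\Phi^{++}$, determined by the thickness parameters $q_0,\dots,q_r \ge 2$, and
$\sprod{\eta}{\alpha_i}>0$ for all $i$. Put $\chi(v)=e^{2\sprod{\eta}{v}}$, so that $\chi(\lambda) \ge e^{c|\lambda|}$ on $P^+$.
The cardinality $N_\lambda$ of the sphere $V_\lambda(x)=\{y : \sigma(x,y)=\lambda\}$ is independent of $x$, and
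\begin{equation}\label{eq:N}
	N_\lambda \approx \chi(\lambda), \qquad N_\lambda = W(q^{-1})\chi(\lambda) \quad \text{if } d(\lambda) \ge 2,
\end{equation}
where $W(q^{-1})=\sum_{w \in W} q_w^{-1}$ is a positive constant. We have $|\sigma(x,y)|=|\sigma(y,x)|$ and
\begin{equation}\label{eq:lip}
	|\sigma(y,x)-\sigma(y',x)| \le |\sigma(y,y')|.
\end{equation}
For each $\lambda \in P^+$, the sets $\Omega(o,x)$, $x \in V_\lambda(o)$, form a partition of $\Omega$ into sets of measure $1/N_\lambda$.
The Busemann function $h(x,y;\omega) \in P$ satisfies $h(x,y;\omega)+h(y,z;\omega)=h(x,z;\omega)$ and $|h(x,y;\omega)| \le |\sigma(x,y)|$.
If $\omega \in \Omega(o,y)$, then $h(o,y;\omega)=\sigma(o,y)$. By \cite[Lemma 3.13]{Park1}, there is $R_0$ such that
\begin{equation}\label{eq:deep}
	h(o,y;\omega) = \sigma(o,x)-\sigma(y,x) \qquad \text{if } \omega \in \Omega(o,x) \text{ and } d(\sigma(o,x)) \ge R_0|y|.
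\end{equation}
Finally,
\begin{equation}\label{eq:K}
	K(y,\omega) = \chi(h(o,y;\omega)), \qquad \int_\Omega K(y,\omega)\,\nu(\ud\omega) = 1.
\end{equation}

\subsection{Spherical functions}
For a series $F(z)=\sum_{v \in P} F_v e^{\sprod zv}$ and $s \in \fa$, we define a function on $P$ by
\[
	[F]_s(v) = F_v e^{\sprod sv}.
\]
Then $[F_1F_2]_s=[F_1]_s*[F_2]_s$ whenever both series converge absolutely at $s$.

The Macdonald spherical functions are
\begin{equation}\label{eq:mac}
	P_\lambda(z) = \frac{\chi(\lambda)^{-\frac12}}{W(q^{-1})} \sum_{w \in W} \bfc(wz) e^{\sprod{wz}{\lambda}},
	\qquad \bfc = \frac{\bfb}{\Delta}, \qquad \Delta(z) = \prod_{\alpha \in \Phi^{++}} \big(1-e^{-\sprod{z}{\alpha^\vee}}\big).
\end{equation}
If $\Phi$ is reduced, then $\bfb(z)=\prod_{\alpha \in \Phi^{++}}(1-q_\alpha^{-1}e^{-\sprod{z}{\alpha^\vee}})$, where $q_\alpha=q_i$ for
$\alpha \in W\alpha_i$. Otherwise $\Phi=\mathrm{BC}_r$, $q_0 \ne q_r$, $P=\ZZ^r$, and
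\[
	\bfb(z) = \prod_{j} \Big(1-\frac{e^{-z_j}}{\sqrt{q_0q_r}}\Big)\Big(1+\sqrt{\frac{q_0}{q_r}}\,e^{-z_j}\Big)
	\prod_{j<l}\Big(1-\frac{e^{-z_j-z_l}}{q_1}\Big)\Big(1-\frac{e^{-z_j+z_l}}{q_1}\Big).
\]
The case $\Phi=\mathrm{BC}_r$, $q_r<q_0$, is called \emph{exceptional}. In this case we put
$\bfb_0(z)=\prod_j(1+\sqrt{q_0/q_r}\,e^{-z_j})$, and in all other cases $\bfb_0=1$. Let
\[
	E(z) = \bfb_0(z)\bfb_0(-z), \qquad G = E/\bfb, \qquad\text{so that}\qquad E/\bfc = G\Delta.
\]
The exponential polynomial $E$ is $W$-invariant, and $E \ge 1$ on $\fa$. After cancelling $\bfb_0$, each factor in the denominator of $G$ has the form
$1-\tau e^{-\sprod z\beta}$ with $|\tau|<1$ and $\beta$ a positive coroot. We expand $G$ by means of geometric series. Then
$[G]_s$ decays exponentially for every $s \in [0,1]\eta$.

The functions $P_\lambda$, $\lambda \in P^+$, form a basis of the $W$-invariant exponential polynomials with frequencies in $P$.
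For all $x \in V_g$, $y \in V_\lambda(x)$ and $\omega' \in \Omega$,
\begin{equation}\label{eq:int}
	P_\lambda(z) = \int_\Omega e^{\sprod{\eta+z}{h(x,y;\omega)}}\,\nu_x(\ud\omega)
	= \frac1{N_\lambda}\sum_{y' \in V_\lambda(x)} e^{\sprod{\eta+z}{h(x,y';\omega')}}.
\end{equation}
In particular, $P_\lambda(\eta)=1$ and $\vphi_0(x,y)=P_{\sigma(x,y)}(0)$. Moreover, $[P_\lambda]_0$ is non-negative, it is supported in
$\{|v| \le |\lambda|\}$, and
\begin{equation}\label{eq:top}
	[P_\lambda]_0(\lambda) \ge \chi(\lambda)^{\frac12}/N_\lambda.
\end{equation}
By convexity, $|P_\lambda(z)| \le P_\lambda(\Re z) \le 1$ when $\Re z$ lies in the convex hull of $W\eta$.

We identify a function $g$ on $P^+$ with the radial function $g(\sigma(o,x))$ and with the kernel $g(x,y)=g(\sigma(x,y))$, and we put
$f \times g(x)=\sum_y f(y)g(y,x)$. The radial functions in $\ell^1(V_g)$ form a commutative Banach algebra under $\times$. The spherical transform
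$\hat g(z)=\sum_\lambda g(\lambda)N_\lambda P_\lambda(z)$ converges absolutely for $\Re z$ in the convex hull of $W\eta$, and it is multiplicative.
By \eqref{eq:int} and the cocycle relation, if $g$ is radial and either summable or non-negative, then
\begin{equation}\label{eq:eigen}
	\sum_{x \in V_g} g(y,x) K(x,\omega)^{\frac1p} = \hat g(s_p) K(y,\omega)^{\frac1p}, \qquad p \in [1,2].
\end{equation}
By \eqref{eq:top}, if $g \ge 0$ is radial and summable, then
\begin{equation}\label{eq:abel}
	\chi(\lambda)^{\frac12} g(\lambda) \le [\hat g]_0(\lambda), \qquad \lambda \in P^+.
\end{equation}

Let $U$ be the Voronoi cell at the origin of the lattice $\{\theta \in \fa: \sprod{\theta}{P} \subset 2\pi\ZZ\}$, and normalize the Lebesgue measure so that
$U$ has measure one. Put
\[
	\pi_0(\ud\theta) = \frac{W(q^{-1})}{|W|} \frac{\ud\theta}{|\bfc(i\theta)|^2}.
\]
Outside the exceptional case, every finitely supported radial $g$ satisfies the inversion formula
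\begin{equation}\label{eq:inv}
	g(\lambda) = \int_U \hat g(i\theta) P_\lambda(-i\theta)\,\pi_0(\ud\theta).
\end{equation}
In the exceptional case one has to add an integral of $\hat g\,\overline{P_\lambda}$ over a subset of $\{z : e^{z_1}=-\sqrt{q_r/q_0}\}$;
see \cite[Theorems 5.2 and 5.7, Corollaries 5.5 and 5.8]{Park1}. Since $E$ vanishes there, \eqref{eq:inv} holds in all cases when $\hat g$ is a
multiple of $E$.

The next lemma is a variant of the known estimates of $\vphi_0$; compare \cite[Proposition 1.2]{PT}. Set
\[
	\Theta(\lambda) = \chi(\lambda)^{\frac12}\vphi_0(\lambda), \qquad \varpi(v) = \prod_{\alpha \in \Phi^{++}} \sprod{\alpha}{v}.
\]

\begin{lemma}\label{lem:theta}
We have $1 \lesssim \Theta(\lambda) \lesssim (1+|\lambda|)^{|\Phi^{++}|}$. There is $R_1$ such that if $\lambda \in P^+$, $v \in P$ and
$d(\lambda) \ge R_1(1+|v|)$, then $\lambda-v \in P^+$,
\[
	\Theta(\lambda) \approx \varpi(\lambda), \qquad\text{and}\qquad
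	\Big|\frac{\Theta(\lambda-v)}{\Theta(\lambda)}-1\Big| \lesssim \frac{1+|v|}{d(\lambda)}.
\]
\end{lemma}
\begin{proof}
The bound $\Theta \gtrsim 1$ follows from \eqref{eq:top}. Write $\bfb(z)=\sum_u b_u e^{-\sprod zu}$, a finite sum. By \eqref{eq:mac} and Weyl's
denominator and dimension formulas,
\[
	W(q^{-1})\,\varpi(\rho)\,\Theta(\lambda) = \sum_u b_u \,\varpi(\lambda+\rho-u).
\]
Now $\sum_u b_u=\bfb(0)>0$, and $\varpi(\lambda+u)/\varpi(\lambda)=1+\calO(|u|/d(\lambda))$ when $d(\lambda) \ge \max\{2,|u|\}$.
This gives the remaining assertions.
\end{proof}

In view of \eqref{eq:N}, it follows that $(1+|x|)^2\vphi_0(x)$ belongs to $\ell^p(V_g)$ for every $p>2$.

\subsection{Random walks}
Since the walk is irreducible and aperiodic, for each $\lambda \in P^+$ we have $k_n(\lambda)>0$ for all large $n$.
For $s \in [0,1]\eta$ we define a probability measure on $P$ by
\[
	\mu_s = \hat k(s)^{-1}[\hat k]_s.
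\]
If $s \ne \eta$, then $s$ is an interior point of the convex hull of $W\eta$. Hence $\mu_s$ has an exponential moment, whatever the tails of $k$.
The measure $\mu_\eta=\sum_\lambda k(\lambda)N_\lambda[P_\lambda]_\eta$ has a second moment if $k$ has one.
For a function $F$ on $P$, put $\nabla_v F=F-F(\cdot-v)$.

\begin{lemma}\label{lem:walk}
Let $s \in [0,1]\eta$ and $\mu=\mu_s$.
\begin{enumerate}
\item For $\theta \in U$ we have $|\hat k(s+i\theta)| \le \hat k(s)e^{-c|\theta|^2}$.
\item For fixed $j \ge 0$ and $p \in [1,\infty]$, and all $n \ge 1$ and $v_1,\dots,v_j \in P$,
\[
	\|\nabla_{v_1}\cdots\nabla_{v_j}\mu^{*n}\|_p \lesssim |v_1|\cdots|v_j|\, n^{-\frac j2-\frac{r}{2p'}}.
\]
\item If $s \ne 0$, then $\mu^{*n}\big(\{v \in P : \min_i\sprod{\alpha_i}{v} \le \sqrt n\}\big) \lesssim e^{-cn}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:abel}, there are $N$ and $\eps \in (0,1)$ such that for each $i$,
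\[
	\mu^{*N} = \eps\beta_i+(1-\eps)\beta_i', \qquad \beta_i = \tfrac12(\delta_0+\delta_{\lambda_i}),
\]
where $\beta_i'$ is a probability measure. Hence
$|\hat k(s+i\theta)/\hat k(s)|^N \le 1-\eps+\eps\min_j|\cos\frac12\sprod{\theta}{\lambda_j}|$, which gives (i).
By Fourier inversion, $\|\mu^{*n}\|_\infty \lesssim n^{-r/2}$, and (ii) with $j=0$ follows by interpolation.

Next, $\|\nabla_{\lambda_i}\beta_i^{*l}\|_1=2^{1-l}\binom{l}{\lfloor l/2\rfloor} \lesssim (1+l)^{-1/2}$. Therefore
\[
	\|\nabla_{\lambda_i}\mu^{*Nm}\|_1 \lesssim \sum_{l=0}^m \binom ml \eps^l(1-\eps)^{m-l}(1+l)^{-\frac12} \le \big(\eps(m+1)\big)^{-\frac12}.
\]
By telescoping, $\|\nabla_v\mu^{*n}\|_1 \lesssim |v|(1+n)^{-1/2}$. To obtain (ii), split $\mu^{*n}$ into $j+1$ nearly equal convolution
powers, put one difference on each of the first $j$, and use Young's inequality.

For (iii), let $\tau=\sprod{s}{\alpha_i}/|\alpha_i|^2>0$. The function $\hat k$ takes the same value at $s$ and at its reflection $s-2\tau\alpha_i$.
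It is strictly convex on the segment between them, because the support of $\mu$ is not orthogonal to $\alpha_i$. So $\hat k(s-\tau\alpha_i)<\hat k(s)$,
and Markov's inequality gives
\[
	\mu^{*n}\big(\{v : \sprod{\alpha_i}{v} \le \sqrt n\}\big)
	\le e^{\tau\sqrt n}\big(\hat k(s-\tau\alpha_i)/\hat k(s)\big)^n \lesssim e^{-cn}. \qedhere
\]
\end{proof}

\section{Norm asymptotics of heat kernels}\label{sec:2}
We first remove from $k_n$ an exponentially small part, so that the transform of what remains is a multiple of $E$.
This disposes of the exceptional spectrum and of the poles of $1/\bfc$ at the same time.

Let $g_E$ be the finitely supported real radial function with $\hat g_E=E$. Fix $N \ge 1$ and $\eps \in (0,1)$ such that
$a=k_N-\eps g_E \ge 0$. For $s \in [0,1]\eta$ we have $\hat k(s) \le 1 \le E(s)$, and so
\begin{equation}\label{eq:a}
	0 \le \hat a(s) = \hat k(s)^N-\eps E(s) \le (1-\eps)\hat k(s)^N.
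\end{equation}
For $n \ge 1$ put
\[
	L = \Big\lfloor \frac{n}{2N} \Big\rfloor, \qquad H_n = \eps\sum_{l=0}^{L-1} \hat a^{\,l}\,\hat k^{\,n-N(l+1)}.
\]
All the exponents of $\hat k$ in this sum are at least $n/2$.

\begin{lemma}\label{lem:dec}
We have $k_n=g_n+g_n'$ with $g_n$ and $g_n'$ radial and summable, $g_n' \ge 0$,
\begin{equation}\label{eq:small}
	\widehat{g_n'}(s) \lesssim e^{-cn}\hat k(s)^n \qquad \text{for } s \in [0,1]\eta,
\end{equation}
and, for all $\lambda \in P^+$,
\begin{equation}\label{eq:good}
	g_n(\lambda) = \int_U \hat g_n(i\theta)P_\lambda(-i\theta)\,\pi_0(\ud\theta) = \chi(\lambda)^{-\frac12}\,[G\Delta H_n]_0(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Let $g_n'=a^{\times L} \times k_{n-NL}$. Then \eqref{eq:small} follows from \eqref{eq:a}. By telescoping, $g_n=k_n-g_n'$ equals $g_E \times g$,
where $g$ is radial and summable, and $\hat g=H_n$. Formula \eqref{eq:inv} holds for $g_E \times g$ when $g$ is finitely supported, hence by continuity
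when $g$ is summable. This is the first equality in \eqref{eq:good}. Inserting \eqref{eq:mac}, and using the $W$-invariance of $\hat g_n$ and $\pi_0$, we get
\[
	g_n(\lambda) = \chi(\lambda)^{-\frac12}\int_U \frac{\hat g_n(i\theta)}{\bfc(i\theta)}\,e^{-i\sprod\theta\lambda}\,\ud\theta.
\]
Since $\hat g_n/\bfc=G\Delta H_n$, the second equality follows.
\end{proof}

For $p \in [1,2]$ we write $s=s_p$ and $\mu=\mu_s$, and define the \emph{profile} of the heat kernel by
\[
	m_n(\lambda) = \hat k(s)^{-n}\chi(\lambda)^{\frac1p}k_n(\lambda) \quad \text{on } P^+, \qquad m_n = 0 \quad \text{on } P \setminus P^+.
\]
Note that $\chi(\lambda)^{1/p}=\chi(\lambda)^{1/2}e^{\sprod s\lambda}$. By \eqref{eq:abel} and \eqref{eq:N},
\begin{equation}\label{eq:m}
	0 \le m_n \le \mu^{*n}, \qquad \|k_n\|_{\ell^p} \approx \hat k(s)^n\|m_n\|_p.
\end{equation}
Put $\beta_l=\eps\,\hat k(s)^{-N(l+1)}[\hat a^{\,l}]_s \ge 0$, and
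\begin{equation}\label{eq:w}
	w_n = \hat k(s)^{-n}[\Delta H_n]_s = [\Delta]_s * \sum_{l=0}^{L-1}\beta_l*\mu^{*(n-N(l+1))}, \qquad \tilde m_n = [G]_s*w_n.
\end{equation}
By \eqref{eq:a}, we have $\|\beta_l\|_1 \lesssim (1-\eps)^l$ and $\sum_{l \ge 0}\|\beta_l\|_1=1/E(s)$.
Lemma \ref{lem:dec}, together with \eqref{eq:abel} applied to $g_n'$, gives
\begin{equation}\label{eq:approx}
	\|m_n-\tilde m_n\|_{1,P^+} \lesssim e^{-cn}.
\end{equation}

\subsection{The case $p \in [1,2)$}
\begin{theorem}\label{thm:small}
If $p \in [1,2)$, then
\begin{equation}\label{eq:llt}
	\big\|m_n-\bfc(s)^{-1}\mu^{*n}\big\|_p = o\big(n^{-\frac{r}{2p'}}\big).
\end{equation}
Theorem \ref{thm:A} holds with $C_1=1$ and, for $p \in (1,2)$, with
\[
	C_p = \frac{W(q^{-1})^{1/p}}{\bfc(s_p)\,p^{r/(2p)}}\bigg(\frac{v_P^2}{(2\pi)^r\det B}\bigg)^{\frac1{2p'}},
\]
where $B$ is the covariance matrix of $\mu$ and $v_P$ is the Euclidean covolume of $P$.
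\end{theorem}
\begin{proof}
Let $\gamma_l=[G\Delta]_s*\beta_l$, and let $\bar\gamma_l$ be the sum of its values. Then $\sum_l\|\gamma_l\|_1<\infty$ and
$\sum_{l \ge 0}\bar\gamma_l=G(s)\Delta(s)/E(s)=1/\bfc(s)>0$. The function $\xi_l=\gamma_l-\bar\gamma_l\mu^{*N(l+1)}$ has sum zero. Hence, by
\eqref{eq:w} and Lemma \ref{lem:walk}(ii),
\[
	\Big\|\tilde m_n-\sum_{l<L}\bar\gamma_l\,\mu^{*n}\Big\|_p
	= \Big\|\sum_{l<L}\sum_{v \in P}\xi_l(v)\nabla_v\mu^{*(n-N(l+1))}\Big\|_p
	\lesssim n^{-\frac r{2p'}}\sum_{l \ge 0}\sum_{v \in P}|\xi_l(v)|\min\Big\{1,\frac{|v|}{\sqrt n}\Big\}.
\]
The last double sum tends to zero by dominated convergence. Now \eqref{eq:llt} follows from \eqref{eq:approx} on $P^+$, and from
Lemma \ref{lem:walk}(iii) outside $P^+$.

Clearly $\|k_n\|_{\ell^1}=1$. Let $p>1$. By \eqref{eq:m} and Lemma \ref{lem:walk}(iii), the mass of $m_n$ on the walls is exponentially small.
So \eqref{eq:N} and \eqref{eq:llt} give
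\[
	\hat k(s)^{-n}\|k_n\|_{\ell^p} = W(q^{-1})^{\frac1p}\,\bfc(s)^{-1}\|\mu^{*n}\|_p+o\big(n^{-\frac r{2p'}}\big).
\]
The measure $\mu$ has a second moment and satisfies Lemma \ref{lem:walk}(i). By the classical local limit theorem, $\mu^{*n}$ differs uniformly by
$o(n^{-r/2})$ from $v_P$ times the Gaussian density with the same mean and covariance. We use this on the ball of radius $R\sqrt n$ about the mean.
Outside the ball we use Chebyshev's inequality and $\|\mu^{*n}\|_\infty \lesssim n^{-r/2}$. Letting $n$ and then $R$ tend to infinity, we get
\[
	\|\mu^{*n}\|_p^p \sim p^{-\frac r2}\,v_P^{p-1}\big((2\pi n)^r\det B\big)^{-\frac{p-1}2}. \qedhere
\]
\end{proof}

\subsection{The case $p \in [2,\infty]$}
For fixed $\lambda$, the asymptotics of $k_n(\lambda)$ is Parkinson's local limit theorem \cite{Park2}. We need a version which is uniform in $\lambda$.

\begin{theorem}\label{thm:large}
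There is $C_0>0$ such that the functions
\[
	\psi_n(\lambda) = \frac{k_n(\lambda)}{C_0\,\varrho^n n^{-D}\vphi_0(\lambda)}, \qquad \lambda \in P^+,
\]
have the following properties:
\begin{enumerate}
\item $\psi_n(0) \to 1$ and $\sup_\lambda\psi_n(\lambda) \to 1$;
\item $|\psi_n(\lambda)-\psi_n(0)| \lesssim |\lambda|^2/n$ for all $\lambda$ and $n \ge 1$;
\item for each $\lambda \ne 0$, the sequence $n(\psi_n(0)-\psi_n(\lambda))$ has a positive limit.
\end{enumerate}
Theorem \ref{thm:A} holds with $C_2=(2^{-D}C_0)^{1/2}$, and with $C_p=C_0\|\vphi_0\|_{\ell^p}$ for $p>2$.
\end{theorem}
\begin{proof}
We have $|\widehat{g_n'}(i\theta)| \le \widehat{g_n'}(0)$ and $|P_\lambda(i\theta)| \le \vphi_0(\lambda)$. By \eqref{eq:abel} and Lemma \ref{lem:theta},
also $g_n'(\lambda) \lesssim \widehat{g_n'}(0)\vphi_0(\lambda)$. Thus Lemma \ref{lem:dec} yields, uniformly in $\lambda$,
\begin{equation}\label{eq:kn}
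	k_n(\lambda) = \int_U \hat k(i\theta)^nP_\lambda(-i\theta)\,\pi_0(\ud\theta)+\calO\big(e^{-cn}\varrho^n\vphi_0(\lambda)\big).
\end{equation}
The measure $\mu_0$ is $W$-invariant, hence centered, and it has all moments. So
$\hat k(i\theta)=\varrho\,(1-\frac12\sprod{B\theta}{\theta}+\calO(|\theta|^3))$, where $B$ is positive definite by Lemma \ref{lem:walk}(i).
Since $\bfb(i\theta)$ never vanishes, the density of $\pi_0$ is $\calO(|\theta|^{2|\Phi^{++}|})$ on $U$. It equals
$(C+o(1))\varpi(\theta)^2$ as $\theta \to 0$. We replace $\theta$ by $\theta/\sqrt n$ and use dominated convergence, which is justified by
Lemma \ref{lem:walk}(i). With $C_0=C\int_\fa e^{-\sprod{B\theta}{\theta}/2}\varpi(\theta)^2\,\ud\theta$, this gives
\begin{equation}\label{eq:laplace}
	\int_U \hat k(i\theta)^n\,\ud\pi_0 \sim \int_U |\hat k(i\theta)|^n\,\ud\pi_0 \sim C_0\varrho^nn^{-D},
	\qquad \int_U |\theta|^2|\hat k(i\theta)|^n\,\ud\pi_0 \lesssim \varrho^nn^{-D-1}.
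\end{equation}
Together with \eqref{eq:kn}, this proves (i).

The quotient $P_\lambda(-i\theta)/P_\lambda(0)$ is the characteristic function of a centered probability measure supported in $\{|v| \le |\lambda|\}$.
It therefore differs from $1$ by at most $\frac12|\theta|^2|\lambda|^2$, which gives (ii). If $\lambda \ne 0$, then by \eqref{eq:top} this measure is not
$\delta_0$. So the quotient equals $1-Q_\lambda(\theta)+\calO(|\theta|^3)$ with a non-zero quadratic form $Q_\lambda \ge 0$. The same rescaling shows that
the limit in (iii) is $CC_0^{-1}\int_\fa Q_\lambda(\theta)e^{-\sprod{B\theta}{\theta}/2}\varpi(\theta)^2\,\ud\theta>0$.

Multiplying \eqref{eq:kn} by $N_\lambda k_n(\lambda)$ and summing over $\lambda$, we get
\[
	\|k_n\|_{\ell^2}^2 = \int_U|\hat k(i\theta)|^{2n}\,\ud\pi_0+\calO(e^{-cn}\varrho^{2n}) \sim C_0\varrho^{2n}(2n)^{-D}.
\]
Lastly, if $p>2$, then (i) and (ii) imply
\begin{equation}\label{eq:conv}
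	\frac{k_n}{C_0\varrho^nn^{-D}} = \psi_n\vphi_0 \longrightarrow \vphi_0 \qquad \text{in } \ell^p(V_g),
\end{equation}
which completes the proof.
\end{proof}

\section{Difference estimates for heat kernels}\label{sec:3}
In this section $p \in [1,2]$. The next theorem takes the place of the pointwise ratio limits of \cite[Section 3]{PT}.
It says that the profile varies on the scale $\sqrt n$ and stays at least that far from the walls.

\begin{theorem}\label{thm:diff}
For all $n \ge 1$ and $v \in P$,
\begin{align}
	\label{eq:grad}
	\|\nabla_v m_n\|_{p,\,P^+ \cap (v+P^+)} &\lesssim |v|\,n^{-\frac12}\|m_n\|_p,\\
	\label{eq:hardy}
	\|m_n/d\|_{p,P^+} &\lesssim n^{-\frac12}\|m_n\|_p.
\end{align}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:A} and \eqref{eq:m}, we have $\|m_n\|_p \approx n^{-r/(2p')}$ if $p<2$, and $\|m_n\|_2 \approx n^{-r/4-|\Phi^{++}|/2}$.
If $p=2$, then $s=0$, and convolution with $[\Delta]_0$ is a product of $|\Phi^{++}|$ difference operators. In both cases,
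\eqref{eq:w} and Lemma \ref{lem:walk}(ii) give
\begin{equation}\label{eq:gradw}
	\|\nabla_v w_n\|_p \lesssim |v|\,n^{-\frac12}\|m_n\|_p.
\end{equation}
Since $[G]_s$ is summable, $\tilde m_n$ satisfies the same bound, and \eqref{eq:grad} follows from \eqref{eq:approx}.

If $p<2$, then by \eqref{eq:m} and Lemma \ref{lem:walk}(iii) the mass of $m_n$ on $\{d \le \sqrt n\}$ is exponentially small. This proves \eqref{eq:hardy}.

Let $p=2$, and put $d_i(v)=1+|\sprod{\alpha_i}{v}|$. The series $e^{\sprod z\rho}\Delta(z)H_n(z)$ is anti-invariant under $W$, so its coefficients vanish on
the walls. Hence $w_n(v)=0$ whenever $\sprod{\alpha_i}{v}=-1$. Each line $v+\ZZ\lambda_i$ meets this hyperplane exactly once. On each such line we apply
Hardy's inequality
\[
	\sum_{j \ne 0}\frac{|F(j)|^2}{j^2} \le 4\sum_{j \in \ZZ}|F(j)-F(j-1)|^2, \qquad F(0)=0,
\]
and obtain $\|w_n/d_i\|_2 \le 2\|\nabla_{\lambda_i}w_n\|_2$. Since $d_i(v-u) \le d_i(u)d_i(v)$, it follows from \eqref{eq:gradw} that
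\[
	\|\tilde m_n/d_i\|_2 \le \big\|d_i\,[G]_0\big\|_1\,\|w_n/d_i\|_2 \lesssim n^{-\frac12}\|m_n\|_2.
\]
We conclude by \eqref{eq:approx}, because $1/d \le \sum_i 1/d_i$ on $P^+$.
\end{proof}

To show that our rates are sharp we need a reverse inequality. Put $\Theta_p=1$ if $p<2$, and $\Theta_2=\Theta$.

\begin{lemma}\label{lem:lower}
Suppose that $p>1$ or that $k$ has a second moment. Fix $v \in P^+ \setminus \{0\}$. There is $\zeta>0$ such that, with
$\Gamma_n=\{\lambda \in P^+ : d(\lambda) \ge \zeta\sqrt n\}$,
\[
	\liminf_{n \to \infty}\frac{\sqrt n}{\|m_n\|_p}\,\Big\|m_n-\frac{\Theta_p}{\Theta_p(\cdot+v)}\,m_n(\cdot+v)\Big\|_{p,\Gamma_n} > 0.
\]
\end{lemma}
\begin{proof}
Let $n$ be large; the constants in this proof may depend on $v$. Put $\phi_n=m_n$ if $p<2$, and $\phi_n=n^{|\Phi^{++}|/2}m_n/\Theta$ if $p=2$.
We first find $\zeta$ and sets $S_n \subset \Gamma_n$ of diameter $\calO(\sqrt n)$ such that
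\begin{equation}\label{eq:S}
	\|\phi_n\|_{p,S_n} \gtrsim \|m_n\|_p.
\end{equation}
If $p<2$, take $\zeta=1$, and let $S_n$ be the part of $\Gamma_n$ within distance $C\sqrt n$ of the mean of $\mu^{*n}$. For large $C$, Chebyshev's inequality and
Lemma \ref{lem:walk}(iii) give $\mu^{*n}(S_n) \ge \frac12$. Then \eqref{eq:S} follows from H\"older's inequality and \eqref{eq:llt}.
If $p=2$, then $m_n/\Theta=C_0n^{-D}\psi_n$, and by Theorem \ref{thm:large} we have $\psi_n \ge \frac12$ on a ball $\{|\lambda| \le c\sqrt n\}$.
For small $\zeta$, the intersection $S_n$ of this ball with $\Gamma_n$ has at least $c'n^{r/2}$ points. This gives \eqref{eq:S} again.

By Lemma \ref{lem:theta}, $\Theta \gtrsim n^{|\Phi^{++}|/2}$ on $\Gamma_n$. Hence in both cases $\|\phi_n\|_{p,\Gamma_n} \lesssim \|m_n\|_p$, and the norm
in the statement is at least a constant times $\|\phi_n-\phi_n(\cdot+v)\|_{p,\Gamma_n}$.

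Choose an integer $J \approx \sqrt n$ such that the sets $S_n+lJv$, $l \ge 0$, are disjoint. They lie in $\Gamma_n$, because $\Gamma_n+v \subset \Gamma_n$.
In view of \eqref{eq:S}, there is $l$, bounded independently of $n$, with $\|\phi_n\|_{p,S_n+lJv} \le \frac12\|\phi_n\|_{p,S_n}$. Therefore
\[
	\tfrac12\|\phi_n\|_{p,S_n} \le \|\phi_n-\phi_n(\cdot+lJv)\|_{p,S_n} \le lJ\,\|\phi_n-\phi_n(\cdot+v)\|_{p,\Gamma_n},
\]
and the lemma follows from \eqref{eq:S}.
\end{proof}

\section{Asymptotic behavior of caloric functions}\label{sec:4}
We begin with bounds that are uniform in time. We then treat point sources, and pass to general data by approximation.

\subsection{Mass functions}
For $p \in [1,2]$, let $\tilde M_p(f)(x)$ be the mean of $\calB_pf$ over $\Omega(o,x)$. Thus $\tilde M_p=M_p$ when $p<2$.
By \eqref{eq:phi0},
\begin{equation}\label{eq:M2}
	M_p(f)(x) = \frac1{\vphi_0(x)}\int_\Omega K(x,\omega)^{\frac12}\,\calB_2f(\omega)\,\nu(\ud\omega) \qquad \text{for } p \ge 2,
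\end{equation}
so every mass function is an average of a function on the boundary. Note also that $\calN_p(\delta_y)=1$ for all $y$ and $p$.

\begin{proposition}\label{prop:bound}
Let $p \in [1,\infty]$ and $\calN_p(|f|)<\infty$. Then the series defining $f \times k_n$ and $M_p(f)$ converge absolutely, and
\begin{gather}
	\label{eq:unif}
	\|f \times k_n\|_{\ell^p}+\|M_p(f)\,k_n\|_{\ell^p} \lesssim \calN_p(|f|)\,\|k_n\|_{\ell^p},\\
	\label{eq:limsup}
	\limsup_{n \to \infty}\frac{\|f \times k_n\|_{\ell^p}}{\|k_n\|_{\ell^p}} \le \calN_p(|f|).
\end{gather}
If $p \le 2$, then for every $\lambda \in P^+$,
\begin{equation}\label{eq:sphere}
	\frac1{N_\lambda}\sum_{x \in V_\lambda(o)}|M_p(f)(x)|^p \le \calN_p(f)^p,
\end{equation}
and the same inequality holds for $\tilde M_2$.
\end{proposition}
\begin{proof}
Let $p \le 2$. Since $\calB_p|f|$ is integrable, the mass functions are well defined. For $\tilde M_p$, \eqref{eq:sphere} is Jensen's inequality on each set of the
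partition $\{\Omega(o,x) : x \in V_\lambda(o)\}$. For $M_2$, apply Jensen's inequality to \eqref{eq:M2}, and use
$\sum_{x \in V_\lambda(o)}K(x,\omega)^{1/2}=N_\lambda\vphi_0(\lambda)$, which comes from \eqref{eq:int}. As $k_n$ is radial, \eqref{eq:sphere} bounds
$\|M_p(f)k_n\|_{\ell^p}$. The assertions about $f \times k_n$ follow from Theorem \ref{thm:herz}.

Let $p>2$. Both $|f| \times k_n$ and $M_p(|f|)k_n$ are bounded pointwise by $\sup(k_n/\vphi_0)\cdot(|f| \times \vphi_0)$. The supremum is finite by
\eqref{eq:kn}, and Theorem \ref{thm:large} gives
\begin{equation}\label{eq:sup}
	\frac{\|\vphi_0\|_{\ell^p}}{\|k_n\|_{\ell^p}}\,\sup\frac{k_n}{\vphi_0} \longrightarrow 1.
\end{equation}
This proves \eqref{eq:unif} and \eqref{eq:limsup}.
\end{proof}

\subsection{Point sources}
\begin{proof}[Proof of Theorem \ref{thm:C}]
We have $\calE_n^p(f) \le \sum_y|f(y)|\,\calE_n^p(\delta_y)$ and $\calE_n^p(\delta_o)=0$. By \eqref{eq:unif}, $\calE_n^p(\delta_y) \lesssim 1$.
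For the upper bound it is therefore enough to show that $\calE_n^p(\delta_y) \lesssim (|y|/\sqrt n)^\gamma$, uniformly in $y \ne o$. Put
\[
	F_n(x) = k_n(y,x)-M_p(\delta_y)(x)\,k_n(o,x).
\]

\smallskip\noindent
\emph{Case I: $p \in [1,2]$.}
Let $\Lambda=\{\lambda \in P^+ : d(\lambda) \ge R|y|\}$. Since $|y| \gtrsim 1$, we can choose $R \ge R_0$, independently of $y$, so that
$R|y| \ge \max\{2,R_1(1+|y|)\}$.

Let $\lambda \in \Lambda$, $x \in V_\lambda(o)$ and $\omega \in \Omega(o,x)$, and write $h=h(o,y;\omega)$. By \eqref{eq:deep}, we have $\sigma(y,x)=\lambda-h$.
In particular, $h$ is constant on $\Omega(o,x)$. Hence
\[
	k_n(y,x) = \hat k(s)^n\chi(\lambda)^{-\frac1p}K(y,\omega)^{\frac1p}m_n(\lambda-h), \qquad
	M_p(\delta_y)(x) = K(y,\omega)^{\frac1p}\frac{\Theta_p(\lambda-h)}{\Theta_p(\lambda)}.
\]
Summing over $x$ and using \eqref{eq:N}, we arrive at the identity
\begin{equation}\label{eq:identity}
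	\frac{1}{W(q^{-1})\,\hat k(s)^{np}}\sum_{\sigma(o,x) \in \Lambda}|F_n(x)|^p
	= \int_\Omega K(y,\omega)\sum_{\lambda \in \Lambda}
	\Big|m_n(\lambda-h)-\frac{\Theta_p(\lambda-h)}{\Theta_p(\lambda)}m_n(\lambda)\Big|^p\nu(\ud\omega).
\end{equation}
Since $|h| \le |y|$, Lemma \ref{lem:theta} bounds the absolute value on the right by $|\nabla_hm_n(\lambda)|+C|y|\,m_n(\lambda)/d(\lambda)$.
By Theorem \ref{thm:diff}, the sum over $\Lambda$ is at most $C(|y|n^{-1/2}\|m_n\|_p)^p$ for every $\omega$. As $K(y,\cdot)$ has integral one, the
same bound holds for the integral.

Suppose now that $\sigma(o,x) \notin \Lambda$. By \eqref{eq:lip}, $d(\sigma(y,x)) \le R'|y|$ for a constant $R' \ge R$. We estimate the two terms of $F_n$
separately. The first is summed over spheres centered at $y$, and the second over spheres centered at $o$, with the help of \eqref{eq:sphere}. This gives
\[
	\hat k(s)^{-np}\sum_{\sigma(o,x) \notin \Lambda}|F_n(x)|^p \lesssim \sum_{d(\lambda) \le R'|y|}m_n(\lambda)^p
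	\le (R'|y|)^p\,\|m_n/d\|_{p,P^+}^p \lesssim \big(|y|n^{-\frac12}\|m_n\|_p\big)^p,
\]
by \eqref{eq:hardy}. In view of \eqref{eq:m}, the upper bound is proved. The same argument, with $\Theta_2$ replaced by $1$, proves it for $\tilde M_2$ in place of $M_2$.

For the lower bound, restrict the integral in \eqref{eq:identity} to $\Omega(o,y)$, where $h$ equals $v=\sigma(o,y)$. For large $n$ we have
$v+\Gamma_n \subset \Lambda$, and Lemma \ref{lem:lower} applies.

\smallskip\noindent
\emph{Case II: $p \in (2,\infty]$.}
Here
\[
	F_n(x) = C_0\varrho^nn^{-D}\vphi_0(y,x)\big(\psi_n(\sigma(y,x))-\psi_n(\sigma(o,x))\big).
\]
By Theorem \ref{thm:large}(ii) and \eqref{eq:lip}, the last factor is $\calO\big((|\sigma(y,x)|^2+|y|^2)/n\big)$. Since $(1+|\cdot|)^2\vphi_0 \in \ell^p(V_g)$ and
$\|k_n\|_{\ell^p} \approx \varrho^nn^{-D}$, we get $\calE_n^p(\delta_y) \lesssim |y|^2/n$. The lower bound follows from
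$\|F_n\|_{\ell^p} \ge |F_n(y)|$ and Theorem \ref{thm:large}(iii).
\end{proof}

\subsection{The optimal class of initial data}
\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) Suppose first that $f$ is finitely supported. Then $\calE_n^p(f) \to 0$ by Theorem \ref{thm:C}. If $p>2$, then \eqref{eq:limit} follows from \eqref{eq:conv}.
If $p \le 2$, then by Case I above we may replace $f \times k_n$ in \eqref{eq:limit} by $\tilde M_p(f)k_n$. By \eqref{eq:deep}, when $d(\lambda)$ is large enough,
$\calB_pf$ is constant on each $\Omega(o,x)$, $x \in V_\lambda(o)$. For these $\lambda$, inequality \eqref{eq:sphere} for $\tilde M_p$ is an equality.
By \eqref{eq:hardy}, the remaining spheres carry a vanishing proportion of $\|k_n\|_{\ell^p}^p$. This proves \eqref{eq:limit}.

Now let $f \in \calD_p$, and let $f_R$ be its restriction to $\{|x| \le R\}$. Then $\calN_p(|f-f_R|) \to 0$ as $R \to \infty$. For $p<\infty$ this is dominated
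convergence. For $p=\infty$, the functions $|f-f_R| \times \vphi_0$ tend to zero pointwise and are dominated by a function vanishing at infinity, so they tend to zero uniformly.
By \eqref{eq:unif}, replacing $f$ by $f_R$ changes each of
\[
	\calE_n^p(f), \qquad \|f \times k_n\|_{\ell^p}/\|k_n\|_{\ell^p}, \qquad \calN_p(f)
\]
by at most $C\calN_p(|f-f_R|)$, uniformly in $n$. Hence (i) holds for $f$.

(ii) If $f \ge 0$, then $f \times k_n \ge f_R \times k_n$. By (i), the lower limit of the quotient in \eqref{eq:limit} is at least $\calN_p(f_R)$, which increases to $\calN_p(f)$.
If $\calN_p(f)<\infty$, the matching upper bound is \eqref{eq:limsup}.

(iii) The inclusions are proved in Proposition \ref{prop:restr}. For the converse, let $f \ge 0$ be radial. By \eqref{eq:eigen} and \eqref{eq:M2},
\begin{equation}\label{eq:radial}
	M_p(f) \equiv \calN_p(f) = \sum_{\lambda \in P^+}f(\lambda)N_\lambda P_\lambda(s_p).
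\end{equation}
Put $p_0=\min\{p,2\}$. By \eqref{eq:top}, $P_\lambda(s_p) \gtrsim N_\lambda^{-1/p_0'}$. If $t>1$ and $t \ge p_0$, then $t'$ is finite and $t' \le p_0'$, so
$\sum_\lambda N_\lambda P_\lambda(s_p)^{t'}=\infty$. By the converse of H\"older's inequality, the sum in \eqref{eq:radial} diverges for some non-negative radial
$f \in \ell^t(V_g)$.
\end{proof}

By \eqref{eq:radial}, the radial functions in $\calD_p$ form exactly the class treated in \cite{PT} for Bruhat--Tits buildings.

For $p=1$ and $f \ge 0$ we have $M_1(f)(o)=\|f\|_{\ell^1}$, so the mass function is finite only if $f \in \calD_1=\ell^1(V_g)$.
For $1<p<\infty$, the growth of $\|f \times k_n\|_{\ell^p}$ is needed to single out $\calD_p$, as the next proposition shows.

\begin{proposition}\label{prop:example}
Let $p \in (1,\infty)$. There is a non-negative $f \in \ell^p(V_g)$ with a finite mass function, such that $\calE_n^p(f) \to 0$ and $\calN_p(f)=\infty$.
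\end{proposition}
\begin{proof}
Let $f_{y,m}=\hat k(s_p)^{-m}k_m(y,\cdot)$. By \eqref{eq:eigen} and \eqref{eq:M2}, $M_p(f_{y,m})=M_p(\delta_y)$ and $\calN_p(f_{y,m})=1$. By Theorem \ref{thm:A},
$\|f_{y,m} \times k_n\|_{\ell^p} \le \|f_{y,m}\|_{\ell^p} \to 0$ as $m \to \infty$.

As $|y| \to \infty$, the function $M_p(\delta_y)$ tends to zero pointwise. For $p \ge 2$ this is the decay of $\vphi_0$. For $p<2$ it follows from H\"older's inequality,
which gives $\int K(y,\cdot)^{1/p}\,\ud\nu \le \vphi_0(y)^{2/p'}$. For fixed $n$, the $\ell^p$ tails of $M_p(\delta_y)k_n$ are small uniformly in $y$.
For $p \le 2$ this follows from \eqref{eq:sphere}. For $p>2$, write $M_p(\delta_y)k_n=\vphi_0(y,\cdot)\,k_n/\vphi_0$, and note that by \eqref{eq:top} every radial $g$ satisfies
\begin{equation}\label{eq:quot}
	|g(\lambda)|/\vphi_0(\lambda) \le \chi(\lambda)^{-\frac12}\|g\|_{\ell^1}.
\end{equation}
Hence $\|M_p(\delta_y)k_n\|_{\ell^p} \to 0$ as $|y| \to \infty$.

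Starting with $n_0=1$, we can therefore choose $f_j=f_{y_j,m_j}$ such that
\[
	\|f_j\|_{\ell^p} \le 2^{-j}, \qquad M_p(f_j)(x) \le 2^{-j} \ \text{ for } |x| \le j, \qquad \calE_n^p(f_j) \le 2^{-j} \ \text{ for } n \le n_{j-1}.
\]
Since $f_j$ is summable, we can then choose $n_j>n_{j-1}$ such that $\calE_n^p(f_j) \le 2^{-j}$ for $n>n_j$. Let $f=\sum_{j \ge 1}j^{-1/p}f_j$. Then $f \in \ell^p(V_g)$ and
$M_p(f)$ is finite. By positivity, $\calN_p(f)^p \ge \sum_j1/j=\infty$.

Finally, $\calE_n^p(f) \le \sum_jj^{-1/p}\calE_n^p(f_j)$. By \eqref{eq:unif}, the single term with $n_{j-1}<n \le n_j$ is $\calO(j^{-1/p})$, and this index $j$ tends to
infinity with $n$. The sum of the other terms tends to zero by dominated convergence.
\end{proof}

\begin{remark}\label{rem:infty}
For $p=\infty$, the condition $\calN_\infty(|f|)<\infty$ does not suffice in Theorem \ref{thm:B}(i). Let $f=\sum_j\delta_{y_j}$ with $|y_{j+1}| \ge |y_j|+1$.
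Since $\vphi_0(y,x) \lesssim e^{-c\,||x|-|y||}$, the function $f \times \vphi_0$ is bounded. By \eqref{eq:quot}, $M_\infty(f)k_n$ vanishes at infinity, whereas
$f \times k_n(y_j) \ge k_n(o)$ for all $j$. Hence $\liminf_n\calE_n^\infty(f) \ge 1$.

We do not claim that $f \in \calD_\infty$ is necessary for $\calE_n^\infty(f) \to 0$. What is true is that a non-negative $f$ vanishing at infinity belongs to
$\calD_\infty$ if and only if $f \times k_n/\|k_n\|_{\ell^\infty}$ converges in $\ell^\infty(V_g)$. Indeed, for $f \in \calD_\infty$ the convergence follows from
\eqref{eq:conv} by the approximation used above. Conversely, convergence implies $\calN_\infty(f)<\infty$ by Theorem \ref{thm:B}(ii). The limit is then $f \times \vphi_0$, by
dominated convergence, and it vanishes at infinity because each $f \times k_n$ does.
\end{remark}

\begin{remark}\label{rem:cont}
Theorem \ref{thm:B} also holds in continuous time. Let $(\mathsf k_t)_{t>0}$ be a semigroup of strictly positive isotropic transition functions which is continuous in
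$\ell^1(V_g)$. Examples are the kernels of $e^{-t(I-A)^b}$, $0<b \le 1$, where $A$ is the transition operator of an irreducible isotropic walk.

By the Croft--Kingman lemma \cite{King}, a continuous function on $(0,\infty)$ which has the same limit along every sequence $(n\tau)$, $\tau>0$, has this limit at infinity.
Our results apply to each walk $\mathsf k_\tau$. For finitely supported $f$ the mass function is bounded, so the relative error and the quotient in \eqref{eq:limit} are continuous in $t$.
By \eqref{eq:quot}, so is the quantity in \eqref{eq:sup}. All three therefore converge as $t \to \infty$. The proof of Proposition \ref{prop:bound} and the passage to general $f$ are then unchanged.
This extends the convergence theorem of \cite{P2} from trees to all buildings, and to all data in $\calD_p$.
\end{remark}

\appendix
\section{Herz's principle without a group}\label{sec:app}
On a semisimple group, Herz's principle is proved by integrating in Iwasawa coordinates \cite{Herz,Cow}. On a building, the same effect is achieved by writing the counting
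measure as the average of the weights $K(\cdot,\omega)$.

\begin{theorem}\label{thm:herz}
Let $p \in [1,2]$. For every $f \in \calD_p$ and every radial $g \in \ell^p(V_g)$,
\[
	\|f \times g\|_{\ell^p} \le \calN_p(|f|)\,\|g\|_{\ell^p}.
\]
\end{theorem}
\begin{proof}
We may assume that $f,g \ge 0$. Fix $\omega \in \Omega$. Formula \eqref{eq:eigen} with exponent $1$, applied to $g^p$, gives
\[
	\sum_{x \in V_g}g(y,x)^pK(x,\omega) = K(y,\omega)\,\|g\|_{\ell^p}^p.
\]
By Minkowski's inequality in the $\ell^p$ space with the weight $K(\cdot,\omega)$,
\[
	\Big(\sum_{x \in V_g}(f \times g)(x)^pK(x,\omega)\Big)^{\frac1p}
	\le \sum_{y \in V_g}f(y)K(y,\omega)^{\frac1p}\|g\|_{\ell^p} = \calB_pf(\omega)\,\|g\|_{\ell^p}.
\]
Raise this to the power $p$, integrate over $\Omega$, and use \eqref{eq:K}.
\end{proof}

By \eqref{eq:limit}, the constant $\calN_p(|f|)$ is the best possible one for every $f \ge 0$.

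For $p \le 2$, the last proposition is a building analogue of the restriction theorem of Lohou\'e and Rychener \cite{LR}. The Kunze--Stein type bound \eqref{eq:KS} in its proof is
a special case of the mixed-exponent estimate in \cite{Paw}; we include the short argument.

\begin{proposition}\label{prop:restr}
If $t=1$ or $1<t<\min\{p,2\}$, then $\ell^t(V_g) \subset \calD_p$.
\end{proposition}
\begin{proof}
For $t=1$ this follows from $\calN_p(\delta_y)=1$ and, if $p=\infty$, from the decay of $\vphi_0$. Let $1<t<\min\{p,2\}$ and $0 \le f \in \ell^t(V_g)$.

Convolution with the indicator function of $V_\lambda(o)$ has norm $N_\lambda\vphi_0(\lambda)$ on $\ell^2(V_g)$, by \cite[Theorem 6.3]{Park1}, and norm $1$ from
$\ell^1(V_g)$ to $\ell^\infty(V_g)$. By the Riesz--Thorin theorem,
\begin{equation}\label{eq:KS}
	\|f \times \vphi_0\|_{\ell^{t'}} \le \sum_{\lambda \in P^+}\vphi_0(\lambda)\big(N_\lambda\vphi_0(\lambda)\big)^{\frac2{t'}}\|f\|_{\ell^t} \le C_t\|f\|_{\ell^t}.
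\end{equation}
The series converges because, by Lemma \ref{lem:theta}, its terms are bounded by a polynomial times $\chi(\lambda)^{1/t'-1/2}$.

If $p>2$, we may increase $t$ so that $2<t' \le p$. Then $f \times \vphi_0 \in \ell^{t'}(V_g)$, and so $f \in \calD_p$.

If $p=2$, then by \eqref{eq:phi0} and \eqref{eq:KS},
\[
	\calN_2(f)^2 = \sum_{x \in V_g}f(x)\,(f \times \vphi_0)(x) \le C_t\|f\|_{\ell^t}^2.
\]

If $p<2$, put $\vartheta=2/p'$, so that $1/p=1-\vartheta+\vartheta/2$. Define $t_0 \in (1,2)$ by $1/t=1-\vartheta+\vartheta/t_0$. Then
$f=(f^t)^{1-\vartheta}(f^{t/t_0})^\vartheta$. H\"older's inequality, applied first on $V_g$ and then on $\Omega$, gives
\[
	\calN_p(f) \le \calN_1(f^t)^{1-\vartheta}\,\calN_2(f^{t/t_0})^\vartheta.
\]
Both factors are finite by the previous cases, since $f^t \in \ell^1(V_g)$ and $f^{t/t_0} \in \ell^{t_0}(V_g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APZ} J.-Ph. Anker, E. Papageorgiou, and H.-W. Zhang, \emph{Asymptotic behavior of solutions to the heat equation on noncompact symmetric spaces},
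J. Funct. Anal. \textbf{284} (2023), 109828.

\bibitem{CGM} J. A. Ca\~nizo, A. G\'arriz, and D. A. Mar\'in, \emph{Sharp asymptotic behaviour of symmetric and non-symmetric solutions of the heat equation in the
hyperbolic space}, arXiv:2604.13669.

\bibitem{Cow} M. Cowling, \emph{Herz's ``principe de majoration'' and the Kunze--Stein phenomenon}, Harmonic Analysis and Number Theory, CMS Conf. Proc. \textbf{21},
Amer. Math. Soc., 1997, 73--88.

\bibitem{CMS} M. Cowling, S. Meda, and A. G. Setti, \emph{Estimates for functions of the Laplace operator on homogeneous trees},
Trans. Amer. Math. Soc. \textbf{352} (2000), 4271--4293.

\bibitem{DZ} J. Duoandikoetxea and E. Zuazua, \emph{Moments, masses de Dirac et d\'ecomposition de fonctions},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 693--698.

\bibitem{Herz} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

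\bibitem{King} J. F. C. Kingman, \emph{Ergodic properties of continuous-time Markov processes and their discrete skeletons},
Proc. London Math. Soc. (3) \textbf{13} (1963), 593--604.

\bibitem{LR} N. Lohou\'e and Th. Rychener, \emph{Some function spaces on symmetric spaces related to convolution operators},
J. Funct. Anal. \textbf{55} (1984), 200--219.

\bibitem{Min} J. Mineka, \emph{A criterion for tail events for sums of independent random variables},
Z. Wahrscheinlichkeitstheorie Verw. Gebiete \textbf{25} (1973), 163--170.

\bibitem{NRS} M. Naik, S. K. Ray, and J. Sarkar, \emph{$L^p$-asymptotic behaviour of solutions of the heat equation on Riemannian symmetric spaces of noncompact type},
arXiv:2404.09985.

\bibitem{P1} E. Papageorgiou, \emph{$L^p$ asymptotics for the heat equation on symmetric spaces for non-symmetric solutions}, arXiv:2411.02940.

\bibitem{P2} E. Papageorgiou, \emph{Long-time asymptotics for the heat kernel and for heat equation solutions on homogeneous trees}, arXiv:2603.11232.

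\bibitem{PT} E. Papageorgiou and B. Trojan, \emph{Mass functions and asymptotic behavior of caloric functions on affine buildings}, arXiv:2506.17042.

\bibitem{Park1} J. Parkinson, \emph{Spherical harmonic analysis on affine buildings}, Math. Z. \textbf{253} (2006), 571--606.

\bibitem{Park2} J. Parkinson, \emph{Isotropic random walks on affine buildings}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 379--419.

\bibitem{Paw} \L. Pawlak, \emph{Group-free radial Kunze--Stein phenomenon on affine buildings}, arXiv:2611.07889.

\bibitem{RT} B. R\'emy and B. Trojan, \emph{Martin compactifications of affine buildings}, arXiv:2105.14807.

\bibitem{Tr} B. Trojan, \emph{Heat kernel and Green function estimates on affine buildings}, arXiv:1310.2288.

\bibitem{Vaz} J. L. V\'azquez, \emph{Asymptotic behaviour for the heat equation in hyperbolic space}, Comm. Anal. Geom. \textbf{30} (2022), 2123--2156.

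\end{thebibliography}

\end{document}
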